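# Finite colourability of locally 3-colourable graphs is equivalent to the ultrafilter lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZF that the ultrafilter lemma follows from the statement "if every finite subgraph of a graph is 3-colourable, then the graph can be coloured with finitely many colours". This was previously known only with at most five colours, and it answers a question of Tardif. The triangle can be replaced by any odd cycle, and we determine exactly which finite digraphs can replace it. We also show that every finite promise template without a 4-ary Siggers polymorphism has a compactness principle equivalent to the ultrafilter lemma. The proofs rest on a Ramsey-type characterisation of the Boolean algebras that have no ultrafilter.

## 1. Introduction

We work in ZF. UL denotes the ultrafilter lemma, which is equivalent to the statement that every Boolean algebra with $0\ne1$ has an ultrafilter [J].

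A relational structure is *locally $\mathbb A$-colourable* if each of its finite substructures has a homomorphism to $\mathbb A$. For finite structures with a homomorphism $\mathbb A\to\mathbb A'$, consider the statement

> $K(\mathbb A,\mathbb A')$: every locally $\mathbb A$-colourable structure has a homomorphism to $\mathbb A'$.

UL implies all these statements. $K(\mathbb A,\mathbb A)$ is the statement "$\mathbb A$ is compact" of Rorabaugh, Tardif and Wehlau [RTW]. A *polymorphism* of $(\mathbb A,\mathbb A')$ is a homomorphism $\mathbb A^m\to\mathbb A'$.

### Previous results

* Läuchli [La] proved that $K(K_n,K_n)$ implies UL for $n\geq3$. Rorabaugh, Tardif and Wehlau [RTW] extended this to structures that primitively positively define $K_n$.
* Kátay, Tóth and Vidnyánszky [KTV] proved that $K(\mathbb A,\mathbb A)$ implies UL exactly when $\mathbb A$ has no cyclic polymorphism. At the other extreme, ZF proves $K(\mathbb A,\mathbb A)$ exactly when $\mathbb A$ has width one [RTW, T, LSSTZ].
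* Bodor [Bo] proved that $K(\mathbb A,\mathbb A')$ implies UL if there is no *Olšák* polymorphism, that is, none satisfying
$$f(x,x,y,y,y,x)=f(x,y,x,y,x,y)=f(y,x,x,x,y,y).$$
This covers $K(K_3,K_5)$. It does not cover $K(K_3,K_n)$ for any $n\ge6$, since these templates have Olšák polymorphisms [BBKO].

Tardif [T] asks whether $K(K_3,K_n)$ implies UL for every $n\geq 3$, and records the question as open for all $n\ge6$. The corresponding NP-hardness statement has recently been announced [FMW, O], but NP-hardness does not by itself yield an implication in ZF.

### New results

Graphs are symmetric digraphs. A digraph is *finitely colourable* if it has a proper colouring with finitely many colours.

**Theorem 1.** *For each odd $\ell\ge3$, UL is equivalent to the statement that every locally $C_\ell$-colourable graph is finitely colourable. Hence $K(G,H)$ is equivalent to UL for all finite graphs $G\to H$ with $G$ non-bipartite and $H$ loopless. In particular, $K(K_3,K_n)$ is equivalent to UL for every $n\ge3$.*

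**Theorem 2.** *Let $\mathbb A\to\mathbb A'$ be finite structures. If $(\mathbb A,\mathbb A')$ has no 4-ary Siggers polymorphism, that is, none satisfying $f(a,r,e,a)=f(r,a,r,e)$, then $K(\mathbb A,\mathbb A')$ is equivalent to UL.*

A template with a 4-ary Siggers polymorphism has an Olšák polymorphism [Bo, §2], and $(K_3,K_n)$ never has a 4-ary Siggers polymorphism. So Theorem 2 strictly extends Bodor's theorem.

A digraph is *smooth* if every vertex has an in-neighbour and an out-neighbour. An *oriented walk* may traverse arcs in either direction, and its *net length* is the number of forward steps minus the number of backward steps. A digraph has *algebraic length one* if it has a closed oriented walk of net length $1$. Other walks in this paper are directed.

**Theorem 3.** *Let $D$ be a finite loopless digraph. Consider the statement "every locally $D$-colourable digraph is finitely colourable".*

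1. *If $D$ has a smooth subdigraph of algebraic length one, the statement is equivalent to UL.*
2. *Otherwise it follows from the axiom of choice for families of finite sets.*

Choice for finite sets does not imply UL if ZF is consistent [J], so this is a dichotomy. Its condition comes from the smooth digraph theorem of Barto, Kozik and Niven [BKN].

**Theorem 4.** *For each $k\ge3$, UL is equivalent to the following statement. If every finite subhypergraph of a $k$-uniform hypergraph has a $(k-1)$-colouring in which every edge receives all the colours, then the hypergraph has a finite colouring with no monochromatic edge.*

The case $k=3$ is due to Bodor [Bo].

These theorems follow from two results about a single Boolean algebra $\mathcal B$. Here $Y[\mathcal B]$ is the Boolean power, consisting of the $Y$-valued step functions on $\mathcal B$ (see Section 2). We write $\mathbb T=\mathbb R/\mathbb Z$ and give $\mathbb T[\mathcal B]$ the maximum metric.

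**Theorem 5.** *The following are equivalent.*

1. *$\mathcal B$ has no ultrafilter.*
2. *For every finite cover $\mathbb T[\mathcal B]=C_1\cup\dots\cup C_n$, every finite $Z\subseteq\mathbb T[\mathcal B]$ and every $\varepsilon>0$, there are $x$ and $i$ such that $\operatorname{dist}(x+z,C_i)<\varepsilon$ for all $z\in Z$.*

**Theorem 6.** *Let $D$ be a finite smooth digraph of algebraic length one. If $D[\mathcal B]$ is finitely colourable, then $\mathcal B$ has an ultrafilter.*

In the notation of [RTW], it follows that a filter $\mathcal F$ on $I$ extends to an ultrafilter as soon as $(K_3)^I_{\mathcal F}$ has any finite colouring. Their Lemma 4.1 requires a 3-colouring. Section 7 shows that "finitely" cannot be replaced by "countably" in Theorem 6.

### Method and sources of ideas

From a counterexample to Theorem 5(2), we use Austin's junta theorem [Au] to attach lists of bounded size to tuples of partitions of $\mathcal B$. Lebesgue's covering theorem forces these lists to overlap (Section 4). A choice-free combinatorial argument turns the overlaps into an ultrafilter (Section 3).

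I associate the combination of circle-valued vectors, Austin's theorem and weighted sums of random vectors on several layers with the hardness proof in [O]. I have not checked that proof, use no result from it, and claim no priority for these ingredients. Bounded lists play a similar role in [BK] and [Bo]. Section 5 uses standard devices: arc digraphs [HE, KOWZ], marker codes from symbolic dynamics, and exponential digraphs. The deduction of Theorem 2 follows the treatment of Siggers polymorphisms in [BBKO].

## 2. Preliminaries

Write $[k]=\{1,\dots,k\}$. Throughout, $\mathcal B$ is a Boolean algebra with $0\neq1$.

**Partitions.** A *partition* is a linearly ordered finite set of pairwise disjoint nonzero elements of $\mathcal B$, called *blocks*, whose join is $1$. The ordering is part of the data and serves only to avoid choices.

Write $Q\ge P$ if every block of $Q$ lies below a block of $P$. This is a directed preorder. If $K$ is a set of nonzero elements, each below a block of $P$, then $K/P$ is the set of blocks of $P$ lying above members of $K$.

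**Boolean powers.** For a set $Y$ and $Q\ge P$ there is a natural injection $Y^P\to Y^Q$. Let $Y[\mathcal B]$ be the direct limit, and identify each $Y^P$ with its image. Any finitely many elements lie in a common $Y^P$. Elements of $Y$ are identified with constant functions.

Maps and operations extend block by block. A relation holds in a Boolean power if it holds on every block. This defines $\mathbb A[\mathcal B]$ for every structure $\mathbb A$. It is locally $\mathbb A$-colourable: put finitely many elements on a common partition and evaluate at one block. For finite $\mathbb A$ and $\mathcal B=\mathcal P(I)/\mathcal F$, it is the structure $\mathbb A^I_{\mathcal F}/{\sim}$ of [RTW].

For $x\in\mathbb T^P$, let $\|x\|$ be the largest distance from a value of $x$ to $0$. This gives a translation-invariant metric on the abelian group $\mathbb T[\mathcal B]$.

**Functions on cubes.** Let $X$ be finite and $f:[0,1]^X\to\mathbb R^n$ continuous. Put $\|f\|_2^2=\int|f|^2$, where $|\cdot|$ is the Euclidean norm. For $J\subseteq X$, let $E_Jf$ be obtained by integrating out the variables outside $J$. It is the best $L^2$ approximation to $f$ by a function of the variables in $J$.

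We use the Hoeffding decomposition
$$f_S=\sum_{J\subseteq S}(-1)^{|S\setminus J|}E_Jf\qquad(S\subseteq X).$$
The maps $f\mapsto f_S$ are mutually orthogonal projections, and $E_Jf=\sum_{S\subseteq J}f_S$. In particular,
$$\|f\|_2^2=\sum_S\|f_S\|_2^2,\qquad \|f-E_Jf\|_2^2=\sum_{S\not\subseteq J}\|f_S\|_2^2. \tag{1}$$
Functions on $\mathbb T^X$ are also regarded as functions on $[0,1]^X$.

We need two published theorems.

**Fact A** (Austin [Au, Theorem 1.1]). *For all positive integers $n,\kappa$ and all $\eta>0$ there is $d$ with the following property. If $X$ is finite and each component of $f:[0,1]^X\to[0,1]^n$ is $\kappa$-Lipschitz for the maximum metric, then $\|f-E_Jf\|_2\le\eta$ for some $J\subseteq X$ with $|J|\le d$.*

Austin states this for scalar functions and the $L^1$ norm. To obtain our form, use $\|g\|_2^2\le\|g\|_1$ for $|g|\le1$, and take the union of the sets given by the $n$ components.

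**Fact B** (Lebesgue's covering theorem [HW, Ch. IV]). *If finitely many closed sets cover $[0,1]^r$ and no point lies in more than $r$ of them, then one of them meets two opposite facets.*

Both facts hold in ZF. Continuous functions and closed sets on finite-dimensional cubes are canonically coded by reals. Once the numerical parameters are fixed (including $d$, and with $\eta$ rational), each fact is a $\Pi^1_2$ sentence. It therefore passes from the constructible universe to the full universe by Shoenfield absoluteness. All integrals below are Riemann integrals of continuous functions of finitely many variables.

## 3. From overlapping lists to an ultrafilter

An *$(h,d)$-list assignment* is a function $L$ assigning to each $h$-tuple $\bar Q=(Q_1,\dots,Q_h)$ of partitions a set $L(\bar Q)$ of at most $d$ elements of $\mathcal B$, each a block of some $Q_i$. For a sequence $Q_1,\dots,Q_k$ and $I\subseteq[k]$, let $Q_I$ be the subsequence indexed by $I$.

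**Proposition 7.** *Let $h,d\geq1$, let $L$ be an $(h,d)$-list assignment, and let $P_0$ be a partition. Suppose that:*

$(\ast)$ *whenever $Q_1,\dots,Q_{2h}\ge P\ge P_0$, there is an $h$-element set $I\subseteq[2h]$ such that $L(Q_I)/P$ meets $L(Q_{[2h]\setminus I})/P$.*

*Then $\mathcal B$ has an ultrafilter.*

We first record what ZF proves about an inverse system $(X_P)$ of nonempty finite sets over a directed preorder. For fixed $P$, the images in $X_P$ of the sets $X_Q$, $Q\ge P$, decrease as $Q$ grows. They therefore stabilise at a nonempty set $X_P^*$. The induced maps $X_Q^*\to X_P^*$ are surjective, as one sees by taking an index at which both images have stabilised.

If the sizes $|X_P|$ are bounded, the system has a thread, that is, a compatible family of elements. Indeed, take $P$ with $|X_P^*|$ maximal. All maps $X_Q^*\to X_P^*$ are then bijections, so one element of $X_P^*$ determines a thread.

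**Lemma 8.** *Suppose $\mathcal B$ has no ultrafilter. Fix positive integers $m,s$ and a partition $P'$. For each $P\ge P'$, let $\mathcal K_P$ be a nonempty family of subsets of $P$ of size at most $m$. Suppose that $K/P\in\mathcal K_P$ whenever $Q\ge P$ and $K\in\mathcal K_Q$.*

*Then there is $P\ge P'$ such that every $H\subseteq P$ with $|H|\le s$ is disjoint from some member of $\mathcal K_P^*$.*

*Proof.* Suppose not. Then each $\mathcal K_P^*$ has a *transversal*, meaning a subset of $P$ that meets all its members, of size at most $s$. Let $\tau(P)\ge1$ be the least size of a transversal.

If $Q\ge P$ and $H$ is a transversal of $\mathcal K_Q^*$, then $H/P$ is a transversal of $\mathcal K_P^*$, by surjectivity. Thus $\tau(P)\le\tau(Q)\le s$. So $\tau(P)$ has a constant value $\tau$ above some $P''$, and above $P''$ minimum transversals project to minimum transversals.

For $P\geq P''$ there are at most $m^\tau$ minimum transversals. To see this, note that a set $H$ with $|H|<\tau$ misses some $K\in\mathcal K^*_P$. Every transversal containing $H$ contains one of the at most $m$ elements of $K$. By downward induction on $|H|$, at most $m^{\tau-|H|}$ minimum transversals contain $H$.

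Let $X_P\subseteq P$ be the union of the minimum transversals. These sets form an inverse system of nonempty sets of size at most $\tau m^\tau$. Let $(b_P)_{P\ge P''}$ be a thread. Then
$$\{b\in\mathcal B: b\ge b_P\text{ for some }P\ge P''\}$$
is an ultrafilter, a contradiction. ∎

*Proof of Proposition 7.* By the finite Ramsey theorem, choose $k$ such that every colouring of the $2h$-subsets of $[k]$ with $4^hd^2$ colours has a homogeneous set of size $4h$.

**Step 1.** *If $Q_1,\dots,Q_k\ge P\ge P_0$, then there are $h$-sets $I,I'\subseteq[k]$ with $\max I<\min I'$ such that $L(Q_I)/P$ meets $L(Q_{I'})/P$.*

For each $h$-set $I$, enumerate $L(Q_I)/P$ as $a_1(I),a_2(I),\dots$. For a $2h$-set $U\subseteq[k]$ and $J\subseteq[2h]$, let $U_J$ consist of the elements of $U$ in the positions $J$. By $(\ast)$, we can colour $U$ by a triple $(J,u,v)$, with $|J|=h$ and $u,v\in[d]$, such that
$$a_u(U_J)=a_v(U_{[2h]\setminus J}).$$

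Take a homogeneous set of size $4h$. For its $2h$-subsets $U$, call this common block $a(U)$. If the increasing enumerations of $U$ and $U'$ differ in just one position, then $a(U)=a(U')$, because one side of the equation does not involve that position.

We can pass from the lower half of the homogeneous set to its upper half by such changes, moving the largest element first. The two halves thus have the same value of $a$. This proves Step 1.

Now assume that $\mathcal B$ has no ultrafilter. We construct a sequence contradicting Step 1.

Put $s=dk^h$. For a finite set $W$ of partitions, write $W\ge P$ if all its members refine $P$. In that case put
$$L_P(W)=\bigcup_{\bar Q\in W^h}L(\bar Q)/P,$$
a set of size at most $d|W|^h$. For finite $W\ge P$, define recursively:

* $W$ is *$(P,0)$-good* if it is nonempty.
* $W$ is *$(P,j+1)$-good* if for every $H\subseteq P$ with $|H|\le s$ there is a $(P,j)$-good $W'\subseteq W$ with $L_P(W')\cap H=\emptyset$.

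Good sets are nonempty. If $W$ is $(P,j)$-good and $W\ge R\ge P$, then $W$ is $(R,j)$-good. This follows by induction on $j$, replacing $H\subseteq R$ by $H/P$.

**Step 2.** *For every $j$ there are a partition $P_j\ge P_0$ and an integer $M_j$ such that, for every partition $R$, some $(P_j,j)$-good set $W\ge R$ has size at most $M_j$.*

For $j=0$, use $P_0$ and $M_0=1$. Given $P_j$ and $M_j$, define for $R\ge P_j$
$$\mathcal K_R=\{L_R(W): W\ge R,\ W\text{ is }(P_j,j)\text{-good},\ |W|\le M_j\}.$$
These families satisfy the hypotheses of Lemma 8 with $m=dM_j^h$. Let $P_{j+1}\geq P_j$ be a partition given by that lemma.

Given $R$, we may assume $R\ge P_{j+1}$. Each $K\in\mathcal K^*_{P_{j+1}}$ is the projection of a member of $\mathcal K_R$. So $K=L_{P_{j+1}}(W_K)$ for some $(P_j,j)$-good set $W_K\ge R$ of size at most $M_j$. Choose one $W_K$ for each of the finitely many $K$.

Each $W_K$ is also $(P_{j+1},j)$-good. By the choice of $P_{j+1}$, their union is $(P_{j+1},j+1)$-good. Its size is at most $M_{j+1}=2^{|P_{j+1}|}M_j$. This proves Step 2.

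**Step 3.** Let $P=P_k$ and take a $(P,k)$-good set $W_0$. For $i=1,\dots,k$, choose $Q_i\in W_{i-1}$, and then a $(P,k-i)$-good set $W_i\subseteq W_{i-1}$ with
$$L_P(W_i)\cap L_P(\{Q_1,\dots,Q_i\})=\emptyset.$$
This is possible because the second set has size at most $s$.

If $I,I'$ are $h$-sets with $i=\max I<\min I'$, then
$$L(Q_I)/P\subseteq L_P(\{Q_1,\dots,Q_i\}),\qquad L(Q_{I'})/P\subseteq L_P(W_i).$$
These sets are disjoint, contradicting Step 1. ∎

## 4. Proof of Theorem 5

Suppose $\mathcal B$ has an ultrafilter. Evaluation at the block lying in the ultrafilter is a 1-Lipschitz group homomorphism $\mathbb T[\mathcal B]\to\mathbb T$ that fixes the constants. Take the preimages of three arcs of length $1/3$ covering $\mathbb T$. They violate statement 2 with $Z=\{0,1/2\}$ and $\varepsilon=1/12$.

Conversely, suppose statement 2 fails for $C_1,\dots,C_n$, $Z$ and $\varepsilon$. Then $Z\neq\emptyset$, and we may assume every $C_i$ is nonempty. Fix $P_0$ with $Z\subseteq\mathbb T^{P_0}$. We construct a list assignment satisfying $(\ast)$.

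Define
$$F(x)=\big(\operatorname{dist}(x,C_1),\dots,\operatorname{dist}(x,C_n)\big)\in[0,1]^n.$$
Its components are 1-Lipschitz. If $x\in C_i$, then $\operatorname{dist}(x+z,C_i)\geq\varepsilon$ for some $z\in Z$. Hence
$$\sum_{z\in Z}|F(x+z)-F(x)|^2\ge\varepsilon^2\qquad\text{for all }x\in\mathbb T[\mathcal B]. \tag{2}$$

### 4.1. Large Hoeffding components

**Lemma 9.** *There are $\delta>0$ and an integer $r\ge1$ with the following property. For any $P\ge P_0$ and $x\in\mathbb T[\mathcal B]$, define $f(y)=F(x+y)$ on $\mathbb T^P$. Then the number of nonempty $S\subseteq P$ with $\|f_S\|_2\ge2\delta$ is at least $1$ and at most $r$.*

*Proof.* Translation by $z\in Z$ preserves the measure on $\mathbb T^P$. Integrating (2) over $x+\mathbb T^P$ gives
$$\varepsilon^2\le\sum_{z\in Z}\|f(\cdot+z)-f\|_2^2\le4|Z|\,\|f-f_\emptyset\|_2^2.$$
Thus $\sum_{S\ne\emptyset}\|f_S\|_2^2\ge v$, where $v=\varepsilon^2/(4|Z|)$.

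Fact A gives $d_0$, independent of $P$ and $x$, and a set $J$ of size at most $d_0$ with $\|f-E_Jf\|_2^2\le v/2$. By (1), some nonempty $S\subseteq J$ has $\|f_S\|_2^2\ge v/2^{d_0+1}$.

Define $\delta$ by $(2\delta)^2=v/2^{d_0+1}$. Since $\|f\|_2^2\le n$, any integer $r\ge n/(2\delta)^2$ gives the upper bound. ∎

### 4.2. The lists

Put $h=2^{r-1}$. Choose a positive integer $N$ and then $\eta>0$ such that
$$4h\sqrt n/N\le\delta,\qquad 2r(N+1)^r\eta^2<\delta^2. \tag{3}$$
Let $\Lambda=\{0,1/N,\dots,1\}$. Let $d_1\geq1$ be given by Fact A for $n$, $\kappa=h$ and $\eta$.

For an $h$-tuple $\bar Q$ of partitions and $\lambda\in\Lambda^h$, define
$$G_{\bar Q,\lambda}(\theta_1,\dots,\theta_h)=F\Big(\sum_{i=1}^h\lambda_i\theta_i\Big),\qquad\theta_i\in[0,1]^{Q_i}.$$
Here $\lambda_i\theta_i$ is computed in $\mathbb R^{Q_i}$ and then reduced modulo $1$. The components of $G_{\bar Q,\lambda}$ are $h$-Lipschitz. Its variables are indexed by the pairs $(i,b)$ with $b\in Q_i$, and these are linearly ordered.

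Let $J(\bar Q,\lambda)$ be the lexicographically first set $J$ of at most $d_1$ such pairs with
$$\|G_{\bar Q,\lambda}-E_JG_{\bar Q,\lambda}\|_2\le\eta.$$
Put
$$L(\bar Q)=\{b:(i,b)\in J(\bar Q,\lambda)\text{ for some }i\in[h]\text{ and }\lambda\in\Lambda^h\}.$$
This defines, without choice, an $(h,d)$-list assignment with $d=d_1(N+1)^h$.

### 4.3. Verification of $(\ast)$

Let $Q_1,\dots,Q_{2h}\ge P\ge P_0$. Identify $[2h]$ with the vertex set $\{0,1\}^r$ of the cube $[0,1]^r$. For a facet $\Phi$, let $I_\Phi$ be its set of $h$ vertices, and put
$$L_\Phi=L(Q_{I_\Phi})/P.$$
Opposite facets have complementary vertex sets. So it suffices to find opposite facets $\Phi,\Phi'$ with $L_\Phi\cap L_{\Phi'}\ne\emptyset$.

For a vertex $w$ and $t\in[0,1]^r$, put
$$\lambda_w(t)=\min\{1,\ 2-2\|t-w\|_\infty\}\in[0,1].$$
These functions are 2-Lipschitz and map $\Lambda^r$ into $\Lambda$. For every $t$, a nearest vertex $w$ has $\lambda_w(t)=1$. If $t\in\Phi$, then $\lambda_w(t)=0$ for all $w\notin I_\Phi$.

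For $\theta=(\theta_w)\in\prod_w[0,1]^{Q_w}$, define $f^{t,\theta}:\mathbb T^P\to[0,1]^n$ by
$$f^{t,\theta}(y)=F\Big(y+\sum_w\lambda_w(t)\theta_w\Big).$$
The sum has $2h$ terms, so
$$\|f^{t,\theta}-f^{t',\theta}\|_2\le4h\sqrt n\,\|t-t'\|_\infty. \tag{4}$$

**Claim.** *For every facet $\Phi$ and every $t\in\Phi\cap\Lambda^r$,*
$$\int\|f^{t,\theta}-E_{L_\Phi}f^{t,\theta}\|_2^2\,d\theta\le\eta^2.$$

*Proof.* Let $\lambda=(\lambda_w(t))_{w\in I_\Phi}$, and put
$$G=G_{Q_{I_\Phi},\lambda},\qquad J=J(Q_{I_\Phi},\lambda),\qquad G'=E_JG.$$
Regard $G$ and $G'$ as functions of all of $\theta$.

Choose $w_0\in I_\Phi$ with $\lambda_{w_0}(t)=1$. Both $G$ and $G'$ depend on $\theta_{w_0}$ only modulo $1$, so we may treat $\theta_{w_0}$ as a point of $\mathbb T^{Q_{w_0}}$. For $y\in\mathbb T^P\subseteq\mathbb T^{Q_{w_0}}$, let $\theta^y$ be obtained from $\theta$ by adding $y$ to $\theta_{w_0}$. The map $\theta\mapsto\theta^y$ preserves measure, and
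$$f^{t,\theta}(y)=G(\theta^y).$$

Every block occurring in $J$ lies below a member of $L_\Phi$. So, for fixed $\theta$, the function $y\mapsto G'(\theta^y)$ depends only on the coordinates of $y$ in $L_\Phi$. By the best approximation property of $E_{L_\Phi}$,
$$\|f^{t,\theta}-E_{L_\Phi}f^{t,\theta}\|_2^2\le\int|G(\theta^y)-G'(\theta^y)|^2\,dy.$$
The integral of the right side over $\theta$ is $\|G-G'\|_2^2\le\eta^2$. ∎

There are at most $2r(N+1)^r$ pairs $(\Phi,t)$ in the Claim. Summing over them and using (3), we find a single $\theta$ such that
$$\|f^{t,\theta}-E_{L_\Phi}f^{t,\theta}\|_2<\delta\qquad\text{for all }\Phi\text{ and all }t\in\Phi\cap\Lambda^r. \tag{5}$$

Fix this $\theta$. For nonempty $S\subseteq P$, put
$$X_S=\{t\in[0,1]^r:\|(f^{t,\theta})_S\|_2\ge2\delta\}.$$
These sets are closed by (4). By Lemma 9 they cover the cube, and no point lies in more than $r$ of them. By Fact B, some $X_S$ meets two opposite facets $\Phi$ and $\Phi'$.

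Round a point of $X_S\cap\Phi$ to a point $t\in\Phi\cap\Lambda^r$ at distance at most $1/N$. By (3) and (4), $\|(f^{t,\theta})_S\|_2\ge\delta$. By (1) and (5), this forces $S\subseteq L_\Phi$. In the same way $S\subseteq L_{\Phi'}$.

Since $S\ne\emptyset$, condition $(\ast)$ holds. By Proposition 7, $\mathcal B$ has an ultrafilter. This proves Theorem 5. ∎

## 5. Proof of Theorem 6

Assume that $\mathcal B$ has no ultrafilter. Call a digraph $G$, finite or infinite, *wild* if $G[\mathcal B]$ is not finitely colourable. If $G$ is wild and has a homomorphism to $G'$, then $G'$ is wild. We must show that $D$ is wild.

Let $G^{(\ell)}$ be the digraph whose vertices are the walks of length $\ell$ in $G$. It has an arc $(v_0,\dots,v_\ell)\to(v_1,\dots,v_{\ell+1})$ for each walk $(v_0,\dots,v_{\ell+1})$. Thus $G^{(0)}=G$. We use the standard fact [HE]:
$$\text{if }G^{(\ell+1)}\text{ is }n\text{-colourable, then }G^{(\ell)}\text{ is }2^n\text{-colourable}. \tag{6}$$
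To see this, colour each walk by the set of colours of its one-step forward extensions. If an arc $w\to w'$ is given by the walk $u$, then the colour of $u$ lies in the set for $w$ but not in the set for $w'$.

Since $G^{(\ell)}[\mathcal B]\cong(G[\mathcal B])^{(\ell)}$, it follows that $G^{(\ell)}$ is wild whenever $G$ is wild.

**Lemma 10.** *If a digraph $G$ has closed walks of two coprime positive lengths at a vertex $a$, then $G$ is wild.*

*Proof.* There is $m_0\ge1$ such that $G$ has closed walks at $a$ of every length $m\ge m_0$. Put $q=2m_0+2$. For $m_0\le m\le q$, fix such a walk $\gamma_m(0),\dots,\gamma_m(m)$.

Let $R$ be the digraph on $\mathbb T$ with $y\to y'$ if $y'-y\in[1/q,2/q]$ modulo $1$. Given a finite colouring of $\mathbb T[\mathcal B]$, apply Theorem 5 with $Z=\{0,3/(2q)\}$ and $\varepsilon=1/(4q)$. We obtain $x',x''$ of the same colour with
$$\|x''-x'-3/(2q)\|<1/(2q).$$
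Then $x'\to x''$ in $R[\mathcal B]$. So $R$ is wild, and hence so is $R^{(2q)}$. It remains to map $R^{(2q)}$ to $G$.

Represent points of $\mathbb T$ in $[0,1)$. In a walk $(y_i)$ in $R$, call $i$ *marked* if $y_i<y_{i-1}$. Any $q$ consecutive steps contain a mark. If $i<j$ are marks, the walk advances by more than a full turn between $i-1$ and $j$, so $2(j-i+1)/q>1$. Thus the gap between consecutive marks lies in $[m_0,q]$.

Given a walk $(y_{-q},\dots,y_q)$, let $i\le0<j$ be consecutive marks, and send the walk to $\gamma_{j-i}(-i)$. Consider the effect of shifting the walk by one step. If $j>1$, the image advances one step along $\gamma_{j-i}$. If $j=1$, it moves from the penultimate vertex of $\gamma_{j-i}$ to $a$. So this map is a homomorphism. ∎

Lemma 10 already covers the digraphs needed for Theorems 1 and 2. Now let $D$ be any finite smooth digraph of algebraic length one.

**Step 1: a chain of periodic vertices.** Some power of any element of a finite semigroup is idempotent. So there is $k\ge1$ such that the relation
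$$u\mathrel\rho v\iff D\text{ has a walk of length }k\text{ from }u\text{ to }v$$
is transitive. Let $C=\{c:c\mathrel\rho c\}$. We claim:

> There are $a,a'\in C$ with an arc $a'\to a$ in $D$, and a sequence in $C$ from $a$ to $a'$ whose consecutive terms are related by $\rho$ or $\rho^{-1}$.

By smoothness, finiteness and transitivity, each vertex $u$ has $u^-,u^+\in C$ with $u^-\mathrel\rho u\mathrel\rho u^+$. Take $u^-=u^+=u$ when $u\in C$. If $u\mathrel\rho v$, then $u^-\mathrel\rho v^+$ and $v^-\mathrel\rho v^+$. Consequently, two elements of $C$ in the same weak component of $\rho$ are joined by a sequence of the required kind inside $C$.

Write $[u]$ for the weak $\rho$-component of $u$. Any two out-neighbours of $u$ have a common $\rho$-predecessor, by smoothness. If $u\mathrel\rho v$, then extending a witnessing walk by one step shows that an out-neighbour of $u$ is $\rho$-related to an out-neighbour of $v$. So there is a map $\sigma$ on components with $\sigma[u]=[u']$ for every arc $u\to u'$. It is surjective by smoothness, and hence a permutation.

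A closed oriented walk of net length $1$ gives a component fixed by $\sigma$. Choose $a\in C$ in this component, and let $a'$ precede $a$ on a closed walk of length $k$. Then $a'\in C$ and $\sigma[a']=[a]=\sigma[a]$, so $[a']=[a]$. This proves the claim.

**Step 2: a walk of functions.** For every $M$ there are maps $g_0,\dots,g_p:[M]\to C$ with $g_0\equiv a$, $g_p\equiv a'$ and
$$g_s(i)\mathrel\rho g_{s+1}(j)\qquad\text{whenever }i<j. \tag{7}$$

By Step 1, it suffices to pass from a constant map $c$ to a constant map $c'$ when $c,c'\in C$ are related. If $c\mathrel\rho c'$, one step suffices. If $c'\mathrel\rho c$, use for $s=0,\dots,M$ the map equal to $c'$ on $\{i\le s\}$ and to $c$ elsewhere. A violation of (7) would require $s<i<j\le s+1$, which is impossible.

**Step 3: an exponential digraph.** Suppose, for a contradiction, that $D[\mathcal B]$ has a proper $n$-colouring $\chi$. Let $T_M$ be the transitive tournament $([M],<)$. By (6), we can choose $M$ so large that $E=T_M^{(2k)}$ is not $n$-colourable. Write the vertices of $E$ as increasing sequences $e=(e_{-k},\dots,e_k)$.

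Let $D^E$ be the digraph on all maps $V(E)\to V(D)$, with $f\to f'$ if $f(e)\to f'(e')$ for every arc $e\to e'$ of $E$.

For each pair $c\mathrel\rho c'$, fix a walk $\gamma_{c,c'}(0),\dots,\gamma_{c,c'}(k)$ from $c$ to $c'$. For $0\le s<p$ and $0\le u<k$, define
$$f_{sk+u}(e)=\gamma_{g_s(e_{-u}),\,g_{s+1}(e_{k-u})}(u),$$
which makes sense by (7). Put $f_{pk}\equiv a'$. Note that $f_{sk}(e)=g_s(e_0)$ for $0\le s\le p$.

Let $e\to e'$, so that $e'_i=e_{i+1}$ for $i<k$. If $u<k-1$, then $f_{sk+u+1}(e')$ is the next vertex on the walk defining $f_{sk+u}(e)$. If $u=k-1$, it equals $g_{s+1}(e_1)$, which is again the next vertex on that walk. Hence $f_0,\dots,f_{pk}$ is a walk in $D^E$ from the constant map $a$ to the constant map $a'$.

The arc $a'\to a$ closes this to a walk of length $pk+1$. Constant maps also give a closed walk of length $k$ at the constant map $a$. By Lemma 10, $D^E$ is wild.

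On the other hand, for $x\in(D^E)[\mathcal B]$ and $e\in V(E)$, blockwise evaluation at $e$ gives $x_e\in D[\mathcal B]$. Colour $x$ by the function $e\mapsto\chi(x_e)$. There are finitely many such functions. If the two ends of an arc received the same function, that function would be a proper $n$-colouring of $E$. So this colouring is proper, contradicting the wildness of $D^E$. This proves Theorem 6. ∎

## 6. Proofs of Theorems 1–4

In each equivalence, UL implies the colouring statement by the compactness theorem. For the converses, fix $\mathcal B$. We show that it has an ultrafilter.

**Theorem 1 and Theorem 3(1).** Let $D_0$ be a smooth subdigraph of $D$ of algebraic length one. Then $D_0[\mathcal B]$ is locally $D$-colourable, so it is finitely colourable by hypothesis. Theorem 6 gives an ultrafilter.

An odd cycle $C_\ell$, viewed as a symmetric digraph, is smooth and has algebraic length one. Also $C_\ell[\mathcal B]$ is a graph, so the same argument applies. Finally, every loopless non-bipartite graph contains an odd cycle. ∎

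**Theorem 2.** Let $D$ have vertex set $V=\{a,r,e\}$ and the four arcs $u(i)\to v(i)$, where
$$u=(a,r,e,a),\qquad v=(r,a,r,e).$$
It is smooth and has closed walks of lengths $2$ and $3$ at $a$, so it has algebraic length one.

By $K(\mathbb A,\mathbb A')$ there is a homomorphism $\varphi:\mathbb A[\mathcal B]\to\mathbb A'$. Let $A$ and $A'$ be the universes. Colour $x\in D[\mathcal B]$ by the function
$$A^V\to A',\qquad g\mapsto\varphi(g\circ x).$$
This uses finitely many colours.

Suppose an arc $x\to y$ is monochromatic. Recording the arc of $D$ used on each block gives $z\in\{1,2,3,4\}[\mathcal B]$ with $x=u\circ z$ and $y=v\circ z$. For $\alpha\in A^4$, put $f(\alpha)=\varphi(\alpha\circ z)$. This is a polymorphism, because $\alpha\mapsto\alpha\circ z$ is a homomorphism $\mathbb A^4\to\mathbb A[\mathcal B]$. For every $g\in A^V$,
$$f(g\circ u)=\varphi(g\circ x)=\varphi(g\circ y)=f(g\circ v).$$
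This is the excluded identity. So the colouring is proper, and Theorem 6 applies. ∎

**Theorem 4.** Put $\varepsilon=1/(2k(k-1))$. Take the hypergraph on $\mathbb T[\mathcal B]$ whose edges are the sets $\{x_0,\dots,x_{k-1}\}$ for which some $x$ satisfies
$$\|x_j-x-j/k\|<\varepsilon\qquad(0\le j<k).$$
These $k$ points are necessarily distinct.

Divide $\mathbb T$ into $k-1$ half-open arcs of length $1/(k-1)=1/k+2\varepsilon$. Given a finite subhypergraph, put its vertices, and a witness $x$ for each edge, on a common partition. Fix one block, and colour each vertex by the arc containing its value there.

For each edge, the middle part of length $1/k$ of each arc contains the value of some $x+j/k$. The whole arc then contains the value of $x_j$. So every edge receives all $k-1$ colours.

If $\mathcal B$ had no ultrafilter, Theorem 5 with $Z=\{j/k:0\le j<k\}$ would give a monochromatic edge in every finite colouring, contrary to the hypothesis. ∎

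**Theorem 3(2).** Let $m=|V(D)|$. For a digraph $X$, let $X^\circ$ be induced on the vertices at which some walk of length $m$ starts and some walk of length $m$ ends. The vertices of $D^\circ$ are exactly those lying on two-way infinite walks. So $D^\circ$ is smooth, and by hypothesis it has no closed oriented walk of net length $1$.

Let $X$ be locally $D$-colourable. Colour each vertex at which no walk of length $m$ ends by the greatest length of a walk ending there. This properly colours these vertices with $m$ colours. Treat the other vertices outside $X^\circ$ symmetrically, with $m$ new colours.

The digraph $X^\circ$ is locally $D^\circ$-colourable, since any finite part can be enlarged by witnessing walks before it is mapped to $D$. So it has no closed oriented walk of net length $1$.

In a weak component of $X^\circ$, the net lengths of closed oriented walks therefore form a proper subgroup of $\mathbb Z$. Let $p$ be the least prime dividing all of them. The component has exactly $p$ homomorphisms to the directed $p$-cycle. Use choice for finite sets to select one for each component, and compose it with the lexicographically first 3-colouring of that cycle. This colours $X$ with $2m+3$ colours. ∎

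## 7. Countably many colours do not suffice in Theorem 6

**Proposition 11.** *If ZF is consistent, it is consistent with ZF that some Boolean algebra $\mathcal B$ has no ultrafilter although $K_3[\mathcal B]$ has a proper colouring by natural numbers.*

*Proof.* Let $V=(\mathbb Z/2)^2$ act on the disjoint union $Y$ of its three quotients of order $2$. Every element of $V$ fixes a point of $Y$, but no point is fixed by all of $V$.

Starting from a universe with atoms and choice, form the permutation model with atoms indexed by $\omega\times Y$, group $\Gamma=V^\omega$ and finite supports. Let $\mathcal B$ be the algebra of clopen subsets of $Y^\omega$. Code each clopen set by the least $m$ such that it depends only on the first $m$ coordinates, together with the corresponding finite set of $m$-tuples of atoms. Then $\mathcal B$ and $K_3[\mathcal B]$ belong to the model.

An ultrafilter in the model would determine, in the ambient universe, a point of $Y^\omega$ fixed by $\{0\}^m\times V^{\omega\setminus m}$ for some $m$. There is no such point.

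In the ambient universe, $K_3[\mathcal B]$ is the countable set of continuous maps $Y^\omega\to\{0,1,2\}$. Enumerate its $\Gamma$-orbits, and colour each vertex by the number of its orbit. This colouring is $\Gamma$-invariant, so it belongs to the model. Every $\gamma\in\Gamma$ fixes a point of $Y^\omega$, and $x$ and $\gamma x$ agree at that point. They are therefore not adjacent, so the colouring is proper.

All quantifiers in these assertions about $\mathcal B$ can be restricted to the first $\omega+\omega$ levels of the cumulative hierarchy over the atoms. The Jech–Sochor theorem [J, Theorem 6.1] reproduces any prescribed initial segment of that hierarchy, up to $\in$-isomorphism, over a set in a model of ZF. This transfers the example to ZF. ∎

Proposition 11 concerns a single algebra. It leaves open whether the global statement "every locally 3-colourable graph is countably colourable" implies UL.
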